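# A short proof that an incomplete random set computes every K-trivial set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, from textbook facts alone, that there is a Martin-Löf random set $X<_T\emptyset'$ that computes every $K$-trivial set. The proof consists of two short lemmas and an injury-free construction. It uses no structure theory of the $K$-trivial sets, no cost functions, no auxiliary randomness notion and no forcing.

## 1. Introduction

Throughout, *random* means Martin-Löf random, and $K$ is prefix-free Kolmogorov complexity. A set $A$ is *$K$-trivial* if $K(A{\upharpoonright}n)\le K(n)+O(1)$.

**Theorem.** *There is a random set $X<_T\emptyset'$ that computes every $K$-trivial set.*

This theorem solved Stephan's covering problem. It is due to Bienvenu, Day, Greenberg, Kučera, Miller, Nies and Turetsky [1, Theorem 1 and Corollary 5]. Our contribution is a simpler proof.

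### Previous proofs

The proofs known to me (see [1], [6] and the survey [13]) combine three results about the Lebesgue density of $\Pi^0_1$ classes.

1. *A random set that has lower density less than 1 in some $\Pi^0_1$ class containing it computes every $K$-trivial set.* Bienvenu, Greenberg, Kučera, Nies and Turetsky [4] proved this using Oberwolfach randomness and the theorem that $K$-trivial sets obey every additive cost function (see [12]). Bienvenu, Hölzl, Miller and Nies [5] gave a more direct proof, which rests on Nies's deep theorem that $K$-trivial sets are low for randomness [10].

2. *A random set that computes $\emptyset'$ has lower density 0 in some $\Pi^0_1$ class containing it.* This is proved in [5], using Franklin and Ng's characterization of the incomplete random sets by difference tests [7].

3. *Some random set has positive lower density in every $\Pi^0_1$ class containing it, and lower density less than 1 in one of them.* Day and Miller [6] proved this by forcing with specially designed $\Pi^0_1$ classes. To get a $\Delta^0_2$ set they use a second construction, in which choices of classes can be injured and revised.

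### What is new

* **A proof of (1) from the definition of $K$-triviality** (Lemma 1). The key is that a binary tree has fewer branching nodes than leaves. This turns Kraft's inequality directly into a Solovay test. We do not need to know that $K$-trivial sets are low for randomness, obey cost functions, lie below c.e. $K$-trivial sets, or are even $\Delta^0_2$.

* **One bit-by-bit construction in place of both constructions in (3)** (Section 5). Each requirement acts at most once, by committing $X$ to a clopen set. Nothing is ever undone, and $X$ is automatically $\Delta^0_2$.

* **Incompleteness by plain diagonalization, in place of (2).** When a computation converges for most extensions of the current string, we make it converge on $X$ and add 1 to its value. Lemma 2 shows that this opportunity arises.

Several ideas are borrowed. The strategy of making density fail at $X$ comes from [4, 6], and the summable budgets $\varepsilon_e$ come from [6]. Using a maximal inequality and a Solovay test to discard wrong computations follows [4, 5]. Replacing $K(n)$ by a computable upper bound, so as to obtain a c.e. tree, comes from the work on Solovay functions [2, 3]. The iteration in Lemma 2 is the one used for (2) in [5], and goes back to Kučera [9]. No theorem from these papers is assumed.

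## 2. Notation and standard facts

Let $[\sigma]$ be the set of infinite extensions of a binary string $\sigma$, and let $\lambda$ be the fair-coin measure on $2^\omega$. Put
$$\lambda(W\mid\sigma)=2^{|\sigma|}\lambda(W\cap[\sigma]).$$
This number is the average of $\lambda(W\mid\sigma0)$ and $\lambda(W\mid\sigma1)$.

A c.e. open set $W$ is generated by a prefix-free c.e. set of strings. For rational $r$, the statement $\lambda(W\mid\sigma)>r$ is $\Sigma^0_1$. Both facts hold uniformly.

We use the following textbook facts [11, Chapters 2 and 3].

* **(F1)** If $G_0,G_1,\dots$ are uniformly c.e. open and $\sum_i\lambda(G_i)<\infty$, then a random set lies in only finitely many $G_i$. In particular, no computable set is random.
* **(F2)** Some c.e. open set of measure at most $1/2$ contains all nonrandom sets.
* **(F3)** The relation $K(\alpha)\le m$ is c.e., and $\sum_\alpha2^{-K(\alpha)}\le1$. If $M$ is partial computable with prefix-free domain, then $K(M(u))\le|u|+O(1)$ for $u$ in that domain.

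## 3. Computing the K-trivial sets

**Lemma 1.** *Let $U$ be c.e. open and let $\delta>0$ be rational. Suppose that $X\notin U$ is random and that $\lambda(U\mid\sigma)>\delta$ for infinitely many $\sigma\prec X$. Then $X$ computes every $K$-trivial set.*

**Proof.** Write $U$ as the disjoint union of a computable sequence of cylinders $[u_0],[u_1],\dots$. The sequence is infinite, since otherwise $[\sigma]$ would miss $U$ for all long $\sigma\prec X$.

Given $k$, there is $\sigma\prec X$ with $\lambda(U\mid\sigma)>\delta$ that is so long that $[\sigma]$ misses $[u_0],\dots,[u_k]$. So by searching, $X$ computes a number $f(k)>k$ such that
$$\lambda\big([u_{k+1}]\cup\dots\cup[u_{f(k)}]\ \big|\ \sigma\big)>\delta\quad\text{for some }\sigma\prec X. \tag{$*$}$$

*The tree.* Let $A$ be $K$-trivial. Applying (F3) to the map $u_n\mapsto n$, we get a constant $c$ with $K(A{\upharpoonright}n)\le|u_n|+c$ for all $n$. Thus $A$ is a path through the c.e. tree
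$$T=\{\alpha : K(\alpha{\upharpoonright}n)\le|u_n|+c\text{ for all }n\le|\alpha|\}.$$
Let $T_n$ be the set of strings of length $n$ in $T$. Then
$$\sum_n|T_n|\,2^{-|u_n|}\le\sum_{\alpha\in T}2^{c-K(\alpha)}\le2^c.$$

*The test.* Say that $\alpha$ *splits at level $n$* if both $\alpha0$ and $\alpha1$ are prefixes of members of $T_n$. Such an $\alpha$ is the longest common prefix of two lexicographically consecutive members of $T_n$. Hence at most $|T_n|$ strings split at level $n$. Define uniformly c.e. open sets
$$S_\alpha=\bigcup\{[u_n]:\alpha\text{ splits at level }n\},\qquad G_\alpha=\bigcup\{[\sigma]:\lambda(S_\alpha\mid\sigma)>\delta\}.$$
Summing over the minimal strings $\sigma$ in the definition of $G_\alpha$ gives $\delta\lambda(G_\alpha)\le\lambda(S_\alpha)$. Therefore
$$\delta\sum_\alpha\lambda(G_\alpha)\le\sum_\alpha\lambda(S_\alpha)\le\sum_n|T_n|\,2^{-|u_n|}\le2^c.$$
By (F1), there is $k_0$ such that $X\notin G_\alpha$ whenever $|\alpha|\ge k_0$.

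*The reduction.* Let $k\ge k_0$ and $\alpha=A{\upharpoonright}k$. Then $\alpha$ does not split at level $f(k)$. Otherwise, as $T$ is a tree, it would split at all the levels $k+1,\dots,f(k)$, and $(*)$ would give $X\in G_\alpha$.

So, given $A{\upharpoonright}k$, enumerate $T$ until an extension $\beta$ of $A{\upharpoonright}k$ of length $f(k)$ appears. One will appear, because $A{\upharpoonright}f(k)\in T$. Since there is no split, $\beta(k)=A(k)$. Starting from the finite string $A{\upharpoonright}k_0$, this procedure computes $A$ from $f$, and hence from $X$. ∎

## 4. A lemma on open sets

**Lemma 2.** *Let $D_0,D_1,\dots$ be uniformly c.e. open sets, all containing the random set $X$. Then $\limsup_n\lambda(D_n\mid X{\upharpoonright}n)=1$.*

**Proof.** Suppose that $\lambda(D_n\mid X{\upharpoonright}n)\le r$ for all $n\ge n_0$, where $r<1$ is rational. The *weight* of a set $R$ of strings is $\sum_{\tau\in R}2^{-|\tau|}$.

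For each string $\sigma$, enumerate a prefix-free set of extensions of $\sigma$ that generates $D_{|\sigma|}\cap[\sigma]$, but stop for good if the next string would push the weight above $r2^{-|\sigma|}$. Call the result $R_\sigma$. If $\sigma\prec X$ and $|\sigma|\ge n_0$, then the enumeration is never stopped, so $R_\sigma$ contains a prefix of $X$.

Let $L_0=\{X{\upharpoonright}n_0\}$ and $L_{k+1}=\bigcup_{\sigma\in L_k}R_\sigma$. These sets are uniformly c.e. By induction, $L_k$ has weight at most $r^k$ and contains a prefix of $X$ of length at least $n_0$. The open sets generated by the $L_k$ contradict (F1). ∎

## 5. Proof of the theorem

By (F2), fix a c.e. open set $U$ with $\lambda(U)\le1/2$ that contains all nonrandom sets. Call a string $\sigma$ *heavy* if $\lambda(U\mid\sigma)>1/4$. Let $\Phi_0,\Phi_1,\dots$ be the Turing functionals, and put
$$D_{e,n}=\{Y:\Phi_e^Y(n)\text{ converges}\},\qquad\varepsilon_e=2^{-e-3}.$$
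The sets $D_{e,n}$ are uniformly c.e. open, and $\sum_e\varepsilon_e=1/4$.

### Construction

We define $X$ one bit at a time. We also keep a growing open set $V$, which $X$ must avoid, and a rational bound $q$. Initially $V=U$ and $q=1/2$. At the start of step $n$ we will have
$$\lambda(V\mid X{\upharpoonright}n)\le q. \tag{$**$}$$

**Step $n$.** Let $\sigma=X{\upharpoonright}n$.

(a) Look for the least $e$ that has not yet acted such that $\sigma$ has more than $e$ heavy prefixes and $\lambda(D_{e,n}\mid\sigma)>1-\varepsilon_e$. If there is one, then *$e$ acts*: choose a clopen set $E\subseteq D_{e,n}$ with $\lambda(E\mid\sigma)>1-\varepsilon_e$, add the complement of $E$ to $V$, and add $\varepsilon_e$ to $q$.

(b) Let $X(n)=0$ if $\lambda(V\mid\sigma0)\le q$. Otherwise let $X(n)=1$.

Part (a) preserves the inequality $\lambda(V\mid\sigma)\le q$. By averaging, part (b) then gives $(**)$ for $n+1$. Each $e$ acts at most once, so $1/2\le q\le3/4$ throughout.

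At each step, $V$ is the union of $U$ and a known clopen set, and only indices $e\le n$ can act. So a step asks finitely many $\Sigma^0_1$ questions, and it finds $E$ by enumerating $D_{e,n}$. Hence the whole construction is computable from $\emptyset'$. In particular, $X\le_T\emptyset'$.

### Verification

**Claim 1.** *$X$ never belongs to $V$. Hence $X\notin U$, so $X$ is random; and if $e$ acts at step $n$, then $X\in D_{e,n}$.*

The set $V$ is open and only grows. If it ever contained $X$, then it would contain $[X{\upharpoonright}n]$ at every sufficiently late step $n$. This contradicts $(**)$, as $q\le3/4$.

**Claim 2.** *$X$ has infinitely many heavy prefixes.*

Suppose not. Then only finitely many $e$ act, so from some step on $V=U\cup C$ for a fixed clopen set $C$. By Claim 1, $X\notin C$. So every sufficiently long $\sigma\prec X$ is not heavy and satisfies $[\sigma]\cap C=\emptyset$. For such $\sigma$,
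$$\lambda(V\mid\sigma0)=\lambda(U\mid\sigma0)\le2\lambda(U\mid\sigma)\le1/2\le q.$$
Thus (b) chooses 0 at almost every step. So $X$ is computable, contrary to Claim 1.

**Claim 3.** *If $e$ never acts, then $\lambda(D_{e,n}\mid X{\upharpoonright}n)\le1-\varepsilon_e$ for almost all $n$.*

For almost all $n$, no index below $e$ acts at step $n$, and $X{\upharpoonright}n$ has more than $e$ heavy prefixes by Claim 2. If the inequality failed at such a step, $e$ would act.

**Conclusion.** By Claims 1 and 2 and Lemma 1, the random set $X$ computes every $K$-trivial set. To see that $X$ is incomplete, define
$$g(n)=\begin{cases}\Phi_e^X(n)+1&\text{if $e$ acts at step $n$,}\\0&\text{if no index acts at step $n$.}\end{cases}$$
By Claim 1, $g$ is total, and so $g\le_T\emptyset'$. Suppose $\Phi_e^X$ is total. Then $X\in D_{e,n}$ for all $n$. By Lemma 2 and Claim 3, $e$ acts at some step $n$, and then $g(n)\ne\Phi_e^X(n)$. Therefore $g\not\le_TX$, and so $\emptyset'\not\le_TX$. ∎

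## 6. Two refinements

The proof of the theorem is complete. We add that the same construction recovers the two further results of Day and Miller [6] that are quoted in [1].

**Proposition 3.** *The set $X$ built above has positive lower density in every $\Pi^0_1$ class containing it, and lower density at most $3/4$ in one of them.*

**Proof.** For the second assertion, take the complement of $U$ and use Claim 2. For the first, let $P$ be a $\Pi^0_1$ class containing $X$. Choose $e$ with $D_{e,n}=2^\omega\setminus P$ for all $n$. By Claim 1, $e$ never acts. By Claim 3, $\lambda(P\mid X{\upharpoonright}n)\ge\varepsilon_e$ for almost all $n$. ∎

The second result uses, as it does in [6], a theorem of Hirschfeldt, Nies and Stephan [8]: *if $B\le_TX$ and $X$ is random relative to $B$, then $B$ is $K$-trivial.*

**Proposition 4.** *If $B_0,B_1,\dots$ are not $K$-trivial, then some incomplete random set computes every $K$-trivial set but no $B_j$.*

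**Proof.** Add a $\Delta^0_2$ random set to the list. It is not $K$-trivial, and failing to compute it ensures incompleteness.

Claims 1–3 use only that the sets $D_{e,n}$ are open. So we may run the construction, no longer effectively, with
$$D_{e,n}=W_e=\{Y:\Phi_i^Y(x)\text{ converges and differs from }B_j(x)\text{ for some }x\},\qquad e=\langle i,j\rangle.$$
As before, the resulting set $X$ is random and computes every $K$-trivial set.

Suppose $\Phi_i^X=B_j$, and let $e=\langle i,j\rangle$. Then $X\notin W_e$, so $e$ never acts. Let $(N_n^Z)_n$ be a universal oracle Martin-Löf test, with $\lambda(N_n^Z)\le2^{-n}$. By [8], $X\in N_n^{B_j}$ for all $n$.

Following [6], let $H_n$ be the set of $Y$ such that $Y\in N_{2n}^\beta$ for some binary string $\beta$ that is an initial segment of $\Phi_i^Y$. These sets are uniformly c.e. open and contain $X$. Moreover $H_n\subseteq W_e\cup N_{2n}^{B_j}$. By Claim 3,
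$$\lambda(H_n\mid X{\upharpoonright}n)\le1-\varepsilon_e+2^{-n}$$
for almost all $n$. This contradicts Lemma 2. ∎
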